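# Two-Sided Positivity Bounds for the Planar Contact Process

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the critical infection rate of the contact process on $\mathbb Z^2$ satisfies $0.37\le\lambda_c\le0.7$. To our knowledge, the best previous bounds were $0.362$, from Cho's linear programming bootstrap, and $0.79$, due to Stacey. The lower bound follows from an explicit integer combination of invariance equations and probability bounds. For the upper bound, we apply the master equation to a nonlocal trial function of Holley–Liggett type, and an exact sum rule reduces the required positivity to six inequalities in two variables. The same construction gives a closed-form lower bound on the infection density, for which the bootstrap for invariant measures gives only zero. Every step can be checked by hand.

## 1 Introduction

A system with an absorbing state can undergo a phase transition although it has no Hamiltonian and no detailed balance. The standard example is the contact process [1, 2], in which an infection either dies out or persists, according to whether its rate lies below or above a critical value $\lambda_c$. On the square lattice, simulations give $\lambda_c\approx0.4122$ [3]. Rigorous bounds are much less precise.

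Lower bounds go back to Harris [1], and Griffeath [4] obtained $0.359$. Recently Cho [5], building on [6], treated the invariance equations and the positivity of probabilities as constraints of a linear programming (LP) problem. This bootstrap gave $\lambda_c\ge0.362$, as well as accurate upper bounds on the infection density. It has since been extended to quantum [7] and disordered [8] contact processes in one dimension. Because the absorbing state satisfies all its constraints, it cannot show that the infection persists. Whether positivity can bound critical rates from above is raised as a question in [5].

The known upper bounds have a different origin. Holley and Liggett [9] used a renewal measure to prove survival on $\mathbb Z$ at rate $2$, and Liggett [10] lowered this to $1.942$. Projecting $\mathbb Z^2$ onto $\mathbb Z$ then gives $\lambda_c\le0.971$ on the square lattice [2, Ch. VI]. Stacey [11] improved this to $0.79$; we know this value from secondary accounts such as [12]. Second-moment bounds such as [13] require dimension at least three.

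In this work we improve both ends of the interval, using explicit positivity certificates.

### 1.1 Setup

Each site $x\in\mathbb Z^2$ is infected ($\eta_x=1$) or healthy ($\eta_x=0$). An infected site recovers at rate $1$ and infects each healthy neighbor at rate $\lambda$. For a function $f$ of a finite infected set $A$, the generator is

$$\Omega f(A)=\sum_{x\in A}\big[f(A\setminus x)-f(A)\big]+\lambda\sum_{x\in A,\ y\notin A,\ y\sim x}\big[f(A\cup y)-f(A)\big].\tag{1}$$

Let $\nu$ be the upper invariant measure and let $\rho(\lambda)=\nu(\eta_0=1)$ be its infection density. We use three standard facts [2, Ch. VI]:

- $\nu$ respects all lattice symmetries.
- $\rho$ is nondecreasing, and $\lambda_c=\inf\{\lambda:\rho(\lambda)>0\}$.
- By self-duality, $\rho$ equals the probability that the process $A_t$ started from $\{0\}$ never becomes empty.

### 1.2 Main ideas of the method

For the lower bound we use the constraints of [5], but select them by shape instead of by window. Twelve shapes of two to four sites suffice. Five of them do not fit in the five-site cross used in [5].

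For the upper bound we consider the law of $A_t$ instead of an invariant measure. The initial condition then removes the absorbing solution, and the dual problem asks for a bounded $\Phi$ with $\Omega\Phi\ge0$. This is the strategy of [9]. The usual projection of $\mathbb Z^2$ records only whether a diagonal $x_1+x_2=n$ is occupied, so it discards all infections onto occupied diagonals. Our trial function gives weight to a second infected site on a diagonal. We also let that weight depend on the adjacent diagonals, a local correction in the spirit of [10].

### 1.3 Results and outline

**Theorem 1.** *We have $\rho(0.37)=0$ and $\rho(0.7)\ge 3/7$. In particular,*

$$0.37\le\lambda_c\le0.7 .$$

**Theorem 2.** *For every $\lambda\ge(3+2\sqrt2)/8\approx0.7286$,*

$$\rho(\lambda)\ge\frac{8\lambda-1+\sqrt{(8\lambda-3)^2-8}}{16\lambda}.$$

Theorem 2 complements the upper bounds of [5], as Table 1 shows. The projected Holley–Liggett bound is $\frac12+\sqrt{\frac14-\frac1{4\lambda}}$, valid for $\lambda\ge1$.

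| $\lambda$ | Holley–Liggett | Theorem 2 | Monte Carlo in [5] | Upper bound in [5] |
|---|---|---|---|---|
| 1 | 0.5 | 0.6951 | 0.72506(26) | 0.7339 |
| 1.5 | 0.7886 | 0.8143 | 0.82278(17) | 0.8249 |
| 2 | 0.8535 | 0.8652 | 0.86931(11) | 0.8700 |

*Table 1: Bounds on $\rho(\lambda)$, rounded outward.*

Section 2 proves extinction at $\lambda=0.37$. Section 3 proves the survival statements, and its notation is independent of Section 2. Section 4 lists open directions.

## 2 Bootstrapping the invariant measure

### 2.1 LP constraints for finite shapes

For a finite set $A$ and a site $y\notin A$, put

$$\sigma(A)=\nu(\eta_x=1\text{ for some }x\in A),\qquad m(y|A)=\sigma(A\cup y)-\sigma(A).$$

Thus $m(y|A)$ is the probability that $y$ is infected and all of $A$ is healthy. These numbers satisfy the following constraints.

**1. Symmetry.** $\sigma(A)$ depends only on the shape of $A$, that is, on its class under lattice symmetries.

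**2. Invariance.** The probability flux into the event that $A$ is healthy equals the flux out of it:

$$\sum_{x\in A}m(x|A\setminus x)=\lambda\sum_{x\in A,\ y\notin A,\ y\sim x}m(y|A).\tag{2}$$

**3. Probability bound.** For $A'\subset A$,

$$0\le m(y|A)\le m(y|A')\le\rho.\tag{3}$$

Inequality (3) is the submodularity used in [1, 4].

Table 2 defines twelve shapes and twelve variables. We abbreviate $(x_1,x_2)$ as $x_1x_2$.

| Shape | Sites | $\sigma-\rho$ | Shape | Sites | $\sigma-\rho$ |
|---|---|---|---|---|---|
| $P$ | 00, 10 | $p$ | $K$ | 00, 10, 21 | $d+k$ |
| $D$ | 00, 11 | $d$ | $J$ | 00, 01, 20 | $g+j$ |
| $G$ | 00, 20 | $g$ | $V$ | 00, 20, 11 | $d+v$ |
| $N$ | 00, 21 | $n$ | $Q$ | 00, 10, 01, 11 | $p+l+q$ |
| $I$ | 00, 10, 20 | $p+i$ | $T$ | 00, 10, 20, 11 | $p+l+t$ |
| $L$ | 00, 10, 01 | $p+l$ | $Y$ | 00, 10, 20, 01 | $p+l+y$ |

*Table 2: Shapes and variables.*

Each variable is the increase of $\sigma$ when one site is added:

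- $p,d,g,n$ add a site to a single site;
- $i,l$ add a site to $P$;
- $k,v$ add a site to $D$, and $j$ adds a site to $G$;
- $q,t,y$ add a site to $L$.

By (3), all twelve variables lie in $[0,\rho]$. Equation (2) for a single site gives

$$\rho=4\lambda p.\tag{4}$$

We also need upper bounds for three further shapes:

$$\begin{aligned}
S&=\{00,10,11,21\}: &\sigma(S)-\rho&\le p+2l,\\
U&=\{00,01,11,20\}: &\sigma(U)-\rho&\le p+l+v,\\
W&=\{00,10,01,11,20\}: &\sigma(W)-\rho&\le p+l+q+t.
\end{aligned}\tag{5}$$

In each case, add the last listed site to the others and apply (3), with $A'=\{10,11\}$, $\{00,11\}$ and $\{00,10,11\}$ respectively.

### 2.2 Results for the contact process on $\mathbb Z^2$

Table 3 evaluates (2) for the twelve shapes. The middle column is the left side of (2), computed exactly from Table 2. The last column gives an upper bound on $m(\,\cdot\,|A)$ at each outside neighbor of $A$. A superscript records the number of edges joining that site to $A$, when there is more than one.

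Each entry is a difference of two entries of Table 2, possibly after $A$ has been reduced to a subset by (3). Entries marked $[S]$, $[U]$ or $[W]$ use (5) instead. For the entry $[U]$ in row $Y$, first reduce $A$ to $\{10,20,01\}$, which has shape $K$.

| $A$ | Left side of (2) | Bounds at the outside neighbors |
|---|---|---|
| $P$ | $2p$ | $(-1,0),(2,0)$: $i$; other four: $l$ |
| $D$ | $2d$ | $(1,0)^2,(0,1)^2$: $p+l-d$; other four: $k$ |
| $G$ | $2g$ | $(1,0)^2$: $p+i-g$; $(-1,0),(3,0)$: $p$; other four: $j$ |
| $N$ | $2n$ | $(1,0),(1,1)$: $d+k-n$; $(0,1),(2,0)$: $g+j-n$; other four: $p$ |
| $I$ | $3i+p-g$ | $(-1,0),(3,0)$: $i$; $(1,\pm1)$: $t+l-i$; other four: $y+l-i$ |
| $L$ | $3l+p-d$ | $(1,1)^2$: $q$; $(-1,0),(0,-1)$: $t$; $(2,0),(0,2)$: $y$; $(1,-1),(-1,1)$: $l$ |
| $K$ | $3k+2d-p-n$ | $(2,0)^2$: $p+l+y-d-k$; $(1,1)^2$: $p+2l-d-k$ $[S]$; $(0,1)$: $p+l+v-d-k$ $[U]$; $(-1,0)$: $i$; $(0,-1),(1,-1)$: $l$; $(3,1),(2,2)$: $k$ |
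| $J$ | $3j+2g-p-n$ | $(1,0)^2$: $p+l+y-g-j$; $(1,1)$: $p+l+v-g-j$ $[U]$; $(-1,0),(-1,1)$: $l$; $(0,-1),(0,2)$: $i$; $(2,\pm1)$: $j$; $(3,0)$: $p$ |
| $V$ | $3v+d-g$ | $(1,0)^3$: $p+l+t-d-v$; $(0,1)^2,(2,1)^2$: $p+l-d$; other five: $k$ |
| $Q$ | $4q$ | all eight: $t$ |
| $T$ | $4t+2l+p-i-d-v$ | $(0,1)^2,(2,1)^2$: $q$; $(1,-1)$: $t+l-i$; $(-1,0),(3,0),(1,2)$: $y$; $(0,-1),(2,-1)$: $y+l-i$ |
| $Y$ | $4y+3l+2p-i-d-k-g-j$ | $(1,1)^2$: $q+t-y$ $[W]$; $(2,1)$: $p+l+v-d-k$ $[U]$; $(3,0)$: $i$; $(2,-1)$: $y+l-i$; $(1,-1)$: $t+l-i$; $(-1,0),(0,-1)$: $t$; $(-1,1)$: $l$; $(0,2)$: $y$ |

*Table 3: The invariance equations. All entries in rows $P$ and $D$ are exact.*

**Proof that $\rho(0.37)=0$.** Set $\lambda=0.37$. For each shape $A$ define

$$F_A=37\times(\text{sum of the bounds over all edges})-100\times(\text{left side}).$$

By (2), $F_A\ge0$ for all twelve shapes, and $F_P=F_D=0$. Hence

$$\begin{aligned}0\le{}&150F_P-393F_D+490F_G+542F_N+590F_I+1000F_L\\&+859F_K+1026F_J+1211F_V+1881F_Q+3417F_T+2332F_Y.\end{aligned}\tag{6}$$

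Appendix A lists the coefficients of each $F_A$. The right side of (6) equals

$$-3332p+24d+62g-116n+76i-55l-154k+66j+8v-116q-94t+155y .$$

The positive coefficients sum to $391$, and all variables lie in $[0,\rho]$. Using (4),

$$0\le-3332p+391\rho=-(3332-578.68)\,p.$$

Therefore $p=0$ and $\rho=0$. ∎

## 3 Bootstrapping the evolution of a finite infection

### 3.1 Dual certificates

**Definition 1.** A *survival certificate* of value $\rho_*>0$ is a function $\Phi$ on finite subsets of $\mathbb Z^2$ with the following properties.

1. **Normalization.** $\Phi(\emptyset)=0$ and $\Phi(\{0\})=1$.
2. **Boundedness.** $0\le\Phi\le1/\rho_*$.
3. **Positivity.** $\Omega\Phi(A)\ge0$ for every finite $A$.

Such a certificate implies $\rho\ge\rho_*$. Indeed, stop $A_t$ when it first contains $M$ sites. The jump rates are then bounded, so the master equation and property 3 show that the expectation of $\Phi$ is nondecreasing. The process does not explode, and bounded convergence as $M\to\infty$ gives

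$$1\le\mathbb E\,\Phi(A_t)\le\mathbb P(A_t\ne\emptyset)/\rho_*.$$

Now let $t\to\infty$.

### 3.2 The trial function

Given $\lambda$ and a parameter $\theta$, put

$$r=\frac1{4\lambda},\qquad s=2r(1-\theta),\qquad\varepsilon=s-r,\qquad\alpha=(1+\theta)r,\qquad b=1-(1-r)(1+s).$$

We treat two cases together.

- **Case A:** $\lambda\ge(3+2\sqrt2)/8$ and $\theta=\frac12$. Then $r<0.35$, $s=r$, $\varepsilon=0$ and $b=r^2$.
- **Case B:** $\lambda=\frac7{10}$ and $\theta=\frac9{20}$. Then $r=\frac5{14}$, $s=\frac{11}{28}$, $\varepsilon=\frac1{28}$, $\alpha=\frac{29}{56}$ and $b=\frac{41}{392}$.

In both cases $r(1+\sqrt\theta)^2\le1$.

Define $C(z)=\sum_{j\ge1}c_jz^j$ by

$$C=z\,(\theta r^2+\alpha C+C^2).\tag{7}$$

Then $c_1=\theta r^2$, $c_2=\alpha c_1$ and $c_{j+1}\ge\alpha c_j>0$.

The series $H=C/(c_1z)$ solves $H=1+\alpha zH+c_1z^2H^2$. It is therefore the moment generating series of the semicircle law with mean $\alpha$ and variance $c_1$. That law is supported on $[r(1-\sqrt\theta)^2,\,r(1+\sqrt\theta)^2]\subset[0,1]$, so

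$$\alpha c_j\le c_{j+1}\le c_j.\tag{8}$$

Set $u_1=1-r$ and $u_{j+1}=u_j-c_j$. Since $C(1)$ is the smaller root of (7) at $z=1$, the sequence $u_j$ decreases to

$$\rho_*=1-r-C(1)=\tfrac12\Big[1-r+\theta r+\sqrt{(1-\alpha)^2-4\theta r^2}\Big]>0.\tag{9}$$

This is the right side of Theorem 2 in Case A, and it equals $3/7$ in Case B.

For a finitely supported sequence $v=(v_n)_{n\in\mathbb Z}$ with $0\le v_n\le1+s$, define

$$\Psi(v)=\sum_{k\ge1}(-1)^{k-1}\sum_{n_1<\dots<n_k}v_{n_1}u_{n_2-n_1}v_{n_2}\cdots u_{n_k-n_{k-1}}v_{n_k}.$$

Call the diagonal $x_1+x_2=n$ *level* $n$. The *type* $\tau_n\in\{0,1,2\}$ of a level is the number of sites of $A$ on it, capped at $2$.

**Definition 2.** The trial function is $\Phi(A)=\Psi(v)$, where

$$v_n=\begin{cases}0,&\tau_n=0,\\ 1,&\tau_n=1,\\ 1+r,&\tau_n=2\text{ and }\tau_{n-1}=\tau_{n+1}=0,\\ 1+s,&\tau_n=2\text{ otherwise.}\end{cases}$$

Property 1 of Definition 1 is immediate. If one takes $\theta=1$ and replaces every positive weight by $1$, the $c_j$ become rescaled Catalan numbers and $1-\rho_*\Phi$ is the function of [9].

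To analyze $\Psi$, define $L_n$ and $R_n$ recursively by

$$L_n=1-\sum_{j\ge1}u_jm_{n-j},\quad m_n=v_nL_n;\qquad R_n=1-\sum_{j\ge1}u_jm'_{n+j},\quad m'_n=v_nR_n.$$

Here $L_n$ depends only on the weights to the left of $n$, and $R_n$ only on those to its right. The function $\Psi$ is affine in each $v_n$. Grouping its terms by their last index, or splitting them at the index $n$, gives

$$\Psi=\sum_nm_n,\qquad\frac{\partial\Psi}{\partial v_n}=L_nR_n.\tag{10}$$

Put

$$\beta_n=1-(1-r)v_n\ge b>0,\qquad D_n=\sum_{j\ge1}c_jm_{n-j},\qquad D'_n=\sum_{j\ge1}c_jm'_{n+j}.$$

Taking differences of consecutive $L_n$, and of consecutive $R_n$, gives

$$L_{n+1}=\beta_nL_n+D_n,\qquad R_{n-1}=\beta_nR_n+D'_n.\tag{11}$$

To the left of the support of $v$ we have $L_n=1$. Induction in (11) then shows $L_n>0$ for all $n$, and likewise $R_n>0$. By (10), $\Psi$ is nonnegative and nondecreasing in each weight. Moreover,

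$$0\le\lim_{n\to\infty}L_n=1-\rho_*\Psi.$$

This proves property 2 of Definition 1.

### 3.3 Ratio bounds and a sum rule

Let $X_n=D_n/L_n$ and $Y_n=D'_n/R_n$.

**Lemma 1.** *For the weights of Definition 2:*

1. *$0\le X_n\le1$.*
2. *If $\tau_{n-1}\ge1$, then $X_n\ge\theta r$.*
3. *In Case B, $X_n\le0.96$.*

*The mirror statements hold for $Y_n$.*

**Proof.** By (8),

$$D_{n+1}\le c_1v_nL_n+D_n-(c_1-c_2)m_{n-1}.\tag{12}$$

We also have $c_1(1+s)\le b$. In Case A this says $r^2(1+r)/2\le r^2$. In Case B it follows from $c_1(1+s)<0.08$ and $b>0.1045$. Comparing (12) with (11) gives $D_{n+1}\le L_{n+1}$, which is part 1.

If $\tau_{n-1}\ge1$, then $v_{n-1}\ge1$ and $\beta_{n-1}\le r$. Since $\alpha\ge\theta r$,

$$D_n\ge\theta r^2L_{n-1}+\alpha D_{n-1}\ge\theta r\,(rL_{n-1}+D_{n-1})\ge\theta rL_n.$$

This is part 2.

In Case B, (11) and (12) give

$$X_{n+1}\le\frac{0.08+X_n-e_n}{0.1045+X_n},\qquad e_n=\frac{(c_1-c_2)m_{n-1}}{L_n}\ge0,$$

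and the fraction is increasing in $X_n$. There are two possibilities.

- If $\tau_{n-1}=0$, then $D_n\le D_{n-1}$ and $L_n=L_{n-1}+D_{n-1}\ge2D_{n-1}$. Thus $X_n\le\frac12$, and $X_{n+1}\le0.58/0.6045<0.96$.
- If $\tau_{n-1}\ge1$, then $L_n\le(1+r)L_{n-1}\le(1+r)m_{n-1}$. Since $c_1-c_2=\frac{27}{56}\cdot\frac{45}{784}>0.0276$, we get $e_n>0.02$. Thus $X_{n+1}\le1.06/1.1045<0.96$. ∎

For the bond $(n,n+1)$ we abbreviate

$$v=v_n,\quad v'=v_{n+1},\quad\beta=\beta_n,\quad\beta'=\beta_{n+1},\quad X=X_n,\quad Y=Y_{n+1}.$$

By (11),

$$R_n=(\beta'+Y)R_{n+1},\qquad L_{n+1}=(\beta+X)L_n.\tag{13}$$

**Lemma 2 (sum rule).** *We have $\sum_nL_nR_{n+1}B_n=0$, where*

$$B_n=\theta r^2vv'+\tfrac\alpha2(Xv'+Yv)+XY-\tfrac12Xv(\beta'+Y)-\tfrac12Yv'(\beta+X).$$

**Proof.** All the sums below are finite. Set

$$\Gamma=\sum_{k<k'}m_k\,c_{k'-k}\,m'_{k'}=\sum_nD_nm'_n=\sum_nm_{n+1}D'_{n+1}.$$

With $c_0=0$, equation (7) says

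$$c_j=\theta r^2\delta_{j,1}+\alpha c_{j-1}+\sum_{i+i'=j-1}c_ic_{i'}.$$

Inserting this into $\Gamma$ gives

$$\Gamma=\sum_n\Big[\theta r^2m_nm'_{n+1}+\tfrac\alpha2\big(D_nm'_{n+1}+m_nD'_{n+1}\big)+D_nD'_{n+1}\Big].$$

Subtract the average of the last two expressions in the definition of $\Gamma$, and use (13). ∎

### 3.4 Reduction to inequalities on a bond

For adjacent levels $n$ and $n'$, define

$$\kappa_{n,n'}=\begin{cases}-\tau_{n'}/(2r),&\tau_n=0,\\ \tfrac12-\tfrac12(1-\theta)\tau_{n'},&\tau_n=1,\\ v_n-1,&\tau_n=2.\end{cases}$$

For the bond $(n,n+1)$, define

$$\Delta_n=\begin{cases}\varepsilon(1+Y)+\varepsilon^2/b,&(\tau_n,\tau_{n+1})=(2,1),\\ \varepsilon(1+X)+\varepsilon^2/b,&(\tau_n,\tau_{n+1})=(1,2),\\ 0,&\text{otherwise.}\end{cases}$$

**Lemma 3.** *For every finite $A$,*

$$\Omega\Phi(A)\ge\sum_nL_nR_{n+1}E_n,\qquad E_n=\frac{B_n}r-\kappa_{n,n+1}(\beta'+Y)-\kappa_{n+1,n}(\beta+X)-\Delta_n.\tag{14}$$

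**Proof.** Every site has two neighbors on each adjacent level and none on its own level. Write $Z_n=L_nR_n$. We use (10) to evaluate the transitions on level $n$.

*Infection when $\tau_n=0$.* The total rate is at least $2\lambda(\tau_{n-1}+\tau_{n+1})$. The weight $v_n$ rises from $0$ to $1$, and no other weight decreases. The gain is at least $Z_n$.

*Infection when $\tau_n=1$.* Every infected site on an adjacent level has a healthy neighbor on level $n$. The total rate is therefore at least $\lambda(\tau_{n-1}+\tau_{n+1})$. Such an infection requires an occupied adjacent level, so $v_n$ rises to $1+s$. No other weight changes, and the gain is $sZ_n$.

*Transitions when $\tau_n=2$.* These change $\Phi$ only if the level holds exactly two infected sites and one of them recovers. The rate is then $2$ and the loss is $(v_n-1)Z_n$.

*Recovery when $\tau_n=1$.* The rate is $1$. The weight $v_n$ falls to $0$, and the weight of an adjacent level of type $2$ may fall by $\varepsilon$. We make these changes one at a time.

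1. Setting $v_n=0$ costs $Z_n$. By (11), it changes $R_{n-1}$ to $(1+Y_n)R_n$ and $L_{n+1}$ to $(1+X_n)L_n$.
2. Lowering $v_{n-1}$, if required, costs $\varepsilon(1+Y_n)L_{n-1}R_n$. It raises $L_{n+1}$ by $\varepsilon u_2L_{n-1}\le\varepsilon L_{n-1}$.
3. Lowering $v_{n+1}$, if required, costs $\varepsilon(1+X_n)L_nR_{n+1}$. If step 2 also took place, there is a further cost of at most $\varepsilon^2L_{n-1}R_{n+1}\le(\varepsilon^2/b)L_{n-1}R_n$.

The costs in steps 2 and 3 are covered by $L_{n-1}R_n\Delta_{n-1}+L_nR_{n+1}\Delta_n$. Each bond of type $(2,1)$ or $(1,2)$ is charged only by its level of type $1$.

Since $2\lambda=1/(2r)$ and $\lambda s=(1-\theta)/2$, adding all the contributions gives

$$\Omega\Phi\ge-\sum_n(\kappa_{n,n-1}+\kappa_{n,n+1})Z_n-\sum_nL_nR_{n+1}\Delta_n.$$

Regroup by bonds using (13), and add $1/r$ times the sum rule. ∎

### 3.5 Results for the contact process on $\mathbb Z^2$

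It remains to prove $E_n\ge0$ on every bond. Write $E_n=e_0+e_XX+e_YY+e_{XY}XY$. With $\kappa=\kappa_{n,n+1}$ and $\kappa'=\kappa_{n+1,n}$, the coefficients before subtracting $\Delta_n$ are

$$e_0=\theta rvv'-\kappa\beta'-\kappa'\beta,\qquad e_{XY}=\frac{2-v-v'}{2r},$$

$$e_X=\frac{(1+\theta)v'}2-\frac{v\beta'}{2r}-\kappa',\qquad e_Y=\frac{(1+\theta)v}2-\frac{v'\beta}{2r}-\kappa.$$

By reflection we may assume $\tau_n\ge\tau_{n+1}$. Table 4 lists the six cases, with $\Delta_n$ included.

| Types | $e_0$ | $e_X$ | $e_Y$ | $e_{XY}$ |
|---|---|---|---|---|
| (0,0) | $0$ | $0$ | $0$ | $\frac1r$ |
| (1,0) | $0$ | $0$ | $\frac\theta2$ | $\frac1{2r}$ |
| (1,1) | $0$ | $0$ | $0$ | $0$ |
| (2,0) | $1-\frac xr$ | $\frac{1-x}{2r}$ | $\frac{1+\theta-x(1-\theta)}2$ | $\frac{1-x}{2r}$ |
| (2,1) | $\theta r(1+s)-rs+b(\frac12-\theta)-\varepsilon-\frac{\varepsilon^2}b$ | $\frac{1-\theta-s}2$ | $\frac{(1+\theta)(1+s)}2-\frac b{2r}-s-\varepsilon$ | $-(1-\theta)$ |
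| (2,2) | $\theta r(1+s)^2-2sb$ | $(1+s)\big(\frac{1+\theta}2-\frac b{2r}\big)-s$ | same as $e_X$ | $-2(1-\theta)$ |

*Table 4: Coefficients of $E_n$. In row (2,0), $x=v_n-1$ is either $r$ or $s$.*

The first three rows give $E_n\ge0$ directly, as does row (2,0) when $x=r$.

For the last two rows, note that $XY\le\min(1,X,Y)$ by Lemma 1. It therefore suffices to check that

$$e_0,\ e_X,\ e_Y\ge0\qquad\text{and}\qquad e_0+e_X+e_Y\ge|e_{XY}|.\tag{15}$$

**Proof of Theorem 2.** In Case A we always have $x=r$, and $r<0.35$.

Row (2,1) has

$$e_0=\frac{r(1-r)}2,\qquad e_X=\frac{1-2r}4,\qquad e_Y=\frac{3(1-r)}4.$$

These are nonnegative, and their sum is $1-\frac34r-\frac12r^2>\frac12=|e_{XY}|$.

Row (2,2) has

$$e_0=\frac{r(1-r)(1+3r)}2,\qquad e_X=e_Y=\frac{3-3r-2r^2}4.$$

These are nonnegative, and their sum is $\frac12(3-2r-3r^3)>1=|e_{XY}|$.

Thus (15) holds in both rows. By Lemma 3, $\Phi$ is a survival certificate with the value (9). ∎

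**Proof that $\rho(0.7)\ge3/7$.** In Case B three inequalities remain.

*Row (2,0) with $x=s$.* Here $e_0=-\frac1{10}$, $e_X=\frac{17}{20}$, and the other two coefficients are positive. The weight $1+s$ with $\tau_{n+1}=0$ forces $\tau_{n-1}\ge1$. Part 2 of Lemma 1 gives $X\ge\frac9{56}$, so

$$E_n\ge-\tfrac1{10}+\tfrac{17}{20}\cdot\tfrac9{56}>0.$$

*Row (2,1).* The coefficients are

$$e_0=\tfrac{87}{980}-\tfrac1{28}-\tfrac1{82}>0.0408,\qquad e_X=\tfrac{11}{140}>0.0785,\qquad e_Y=\tfrac{527}{1120}-\tfrac1{28}>0.4348.$$

Their sum exceeds $0.554$, while $|e_{XY}|=0.55$. So (15) holds.

*Row (2,2).* The coefficients are

$$e_0=\tfrac{10081}{43904}>0.2296,\qquad e_X=e_Y=\tfrac{1619}{3920}>0.413,\qquad e_{XY}=-1.1.$$

By part 3 of Lemma 1, $(X,Y)\in[0,0.96]^2$. Since $E_n$ is affine in each variable, it suffices to check the four corners. It is positive at the three corners where $XY=0$. At the fourth,

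$$E_n>0.2296+2(0.413)(0.96)-1.1(0.96)^2=0.0088.$$

Hence $\Omega\Phi\ge0$, and $\Phi$ is a survival certificate of value $3/7$. Together with Section 2.2, this completes the proof of Theorem 1. ∎

## 4 Future prospects

We have narrowed the rigorous interval for the planar critical rate from $[0.362,\,0.79]$ to $[0.37,\,0.7]$, and we have supplied lower bounds on the density to accompany the upper bounds of [5]. Several questions remain.

- The certificate (6) uses only constraints available at level $L=3$ of the hierarchy in [5], which was not solved there. Adding equations for $S$, $U$, $W$ and larger shapes should raise the lower bound, probably at much smaller cost than solving the full level.

- Our survival certificate is a single construction, and we do not obtain a convergent sequence of upper bounds. Matrix-valued versions of (7), or weights that record positions within a diagonal, are natural candidates for such a hierarchy.

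- Our results concern the contact process on $\mathbb Z^2$ only. Definition 1 certifies survival from a single site without any monotonicity assumption. It would be interesting to find such certificates for the non-monotonic Domany–Kinzel models studied in [5].

## Appendix A: Coefficients of the extinction certificate

Each row below lists the coefficients of $F_A$, obtained from Table 3, and its multiplier in (6). Blank entries are zero. The last row is the weighted sum.

| $A$ | Multiplier | $p$ | $d$ | $g$ | $n$ | $i$ | $l$ | $k$ | $j$ | $v$ | $q$ | $t$ | $y$ |
|---|---|---|---|---|---|---|---|---|---|---|---|---|---|
| $P$ | 150 | −200 | | | | 74 | 148 | | | | | | |
| $D$ | −393 | 148 | −348 | | | | 148 | 148 | | | | | |
| $G$ | 490 | 148 | | −274 | | 74 | | | 148 | | | | |
| $N$ | 542 | 148 | 74 | 74 | −348 | | | 74 | 74 | | | | |
| $I$ | 590 | −100 | | 100 | | −448 | 222 | | | | | 74 | 148 |
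| $L$ | 1000 | −100 | 100 | | | | −226 | | | | 74 | 74 | 74 |
| $K$ | 859 | 285 | −385 | | 100 | 37 | 333 | −411 | | 37 | | | 74 |
| $J$ | 1026 | 248 | | −311 | 100 | 74 | 185 | | −337 | 37 | | | 74 |
| $V$ | 1211 | 259 | −359 | 100 | | | 259 | 185 | | −411 | | 111 | |
| $Q$ | 1881 | | | | | | | | | | −400 | 296 | |
| $T$ | 3417 | −100 | 100 | | | −11 | −89 | | | 100 | 148 | −363 | 185 |
| $Y$ | 2332 | −163 | 63 | 100 | | 63 | −152 | 63 | 100 | 37 | 74 | 185 | −400 |
| Sum | | −3332 | 24 | 62 | −116 | 76 | −55 | −154 | 66 | 8 | −116 | −94 | 155 |
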